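\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Characterization of Dimension-Free Convex Function Chasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chasing arbitrary convex functions in $\R^d$ has competitive ratio $\Theta(d)$, while a few special classes of functions are known to allow a ratio independent of $d$. We determine which isometry-invariant classes allow this. There is a single obstruction, which we call an \emph{$m$-cliff}: an $m$-dimensional cube on which a function is small, next to a halfspace on which it is large. If $m$ is the largest order of a cliff in the class, then its optimal competitive ratio lies between $\Omega(m^{1/2})$ and $O(m^{7/2})$, in every dimension. For classes that are also closed under restriction, it follows that the ratio is either bounded or $\Omega(\sqrt d)$. We also give an optimal algorithm for functions that are approximately $k$-dimensional. For instance, the optimal ratio is $\Theta(k+\kappa^{1/3})$ for functions that have condition number $\kappa$ away from a $k$-dimensional affine subspace, even if this subspace changes with every request.
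\end{abstract}

\section{Introduction}

In \emph{convex function chasing}, also called smoothed online convex optimization, a player starts at $x_0\in\R^d$ and is shown convex functions $f_1,f_2,\dots:\R^d\to[0,\infty]$ one at a time. After seeing $f_t$ it picks a point $x_t$. Its total cost after $T$ requests is
\begin{equation}
\sum_{t=1}^T\Big(\|x_t-x_{t-1}\|_2+f_t(x_t)\Big),
\end{equation}
the sum of a \emph{movement cost} and a \emph{hit cost}. For $C\ge1$, an algorithm is \emph{$C$-competitive} if it always pays at most $C\cdot\OPT$, where $\OPT$ is the least cost possible in hindsight. For a class $\F$ of functions, let $\CR(\F)$ be the infimum of the ratios $C$ achievable when all requests come from $\F$.

The problem goes back to Friedman and Linial~\cite{FL93}, and is a standard model for resource provisioning~\cite{LWAT13} and online control. For the class of all convex functions the ratio is now known to be $\Theta(d)$. The upper bound is due to~\cite{AGGT20,Sel20} and the lower bound to~\cite{Chr26}.

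Since $d$ is large in applications, Chen, Goel and Wierman~\cite{CGW18} asked under what conditions the dependence on $d$ can be beaten. Several sufficient conditions have been found. They showed that linear growth away from the minimizer is one. Argue, Gupta and Guruganesh~\cite{AGG20} showed that a bounded condition number is another, and that low-dimensional support is a third. These results use different algorithms, and they do not say what else is possible. As far as we know, it was not even known whether one can chase a sequence that \emph{mixes} well-conditioned and low-dimensional requests with a ratio independent of $d$.

We give a condition that is both necessary and sufficient. It applies to every class that is \emph{invariant}, meaning closed under composition with isometries of $\R^d$. All the classes just mentioned are invariant. We do not assume closure under any kind of scaling.

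\paragraph{Cliffs.}
A player can always step aside to serve a request and then step back. So, up to a factor of two, a request $f$ matters only through its \emph{Lipschitz envelope}
\[ \hat f(y):=\min_z\big(f(z)+\|y-z\|\big). \]

\begin{definition}
A function $f$ has an \emph{$m$-cliff} if there are numbers $h,\tau>0$, a point $c$, and orthonormal vectors $u,e_1,\dots,e_m$ such that
\[
\hat f\le\frac{\tau}{\sqrt m}\ \text{ on the cube } c+\sum_{i=1}^m[-2h,2h]\,e_i,
\qquad
\hat f\ge\tau\ \text{ on the halfspace }\{y:\ip{u,y-c}\ge h\}.
\]
The \emph{cliff dimension} $m(\F)$ is the largest $m$ such that some $f\in\F$ has an $m$-cliff. It is $1$ if there is no such $m$.
\end{definition}

Having a cliff is a property of one function, with no reference to sequences or algorithms. Our main result is that the absence of cliffs is enough for a dimension-free ratio.

\begin{theorem}[Upper Bound: Functions without Cliffs]\label{thm:upper}
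In every dimension $d$ there is an online algorithm that is $O(m(\F)^{7/2})$-competitive for every class $\F$. The algorithm does not need to know $\F$, and the hidden constant is absolute.
\end{theorem}

The converse is the easier direction, and adapts the hypercube construction of~\cite{FL93}.

\begin{theorem}[Lower Bound: Cliffs]\label{thm:lower}
Every invariant class $\F$ has $\CR(\F)\ge\sqrt{m(\F)}/10$.
\end{theorem}

\begin{corollary}[Characterization and Dichotomy]\label{cor:char}
For each $d$, let $\F_d$ be an invariant class on $\R^d$.
\begin{enumerate}
\item[(i)] $\sup_d\CR(\F_d)$ is finite if and only if $\sup_d m(\F_d)$ is finite.
\item[(ii)] Suppose the family $(\F_d)_d$ is also closed under restricting a function to an affine subspace that meets its domain. Then either $\sup_d\CR(\F_d)$ is finite, or $\CR(\F_d)\ge\sqrt{d-1}/10$ for every $d$.
\end{enumerate}
\end{corollary}

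By part (i), requests from finitely many invariant dimension-free classes can be mixed freely, and the ratio stays dimension-free. By part (ii), no family closed under isometries and restrictions has a ratio such as $\Theta(\log d)$ or $\Theta(d^{1/3})$.

The exponent $1/2$ in Theorem~\ref{thm:lower} is attained by well-conditioned functions. We do not know the best exponent in Theorem~\ref{thm:upper}. It is at least $1$ by~\cite{Chr26}, and for quadratic functions we obtain the exponent $1$ (Proposition~\ref{prop:quad}).

\paragraph{Thin Functions.}
Our second result gives the optimal ratio under a stronger hypothesis. Informally, the points that are much cheaper than the player's position must lie near a low-dimensional affine subspace, or \emph{flat}.

\begin{definition}\label{def:thin}
Let $k,w\ge1$. A function $f$ is \emph{$(k,w)$-thin} if for every $x$ and every subgradient $g\in\partial f(x)$ there is a flat $F$ of dimension at most $k$ such that
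\begin{equation}\label{eq:thin}
\|g\|\,\dist(y,F)\le w\,f(x)+w^2f(y)\qquad\text{for all }y\in\R^d.
\end{equation}
\end{definition}

\begin{theorem}[Upper Bound: Thin Functions]\label{thm:thin}
There is an $O(k+w)$-competitive algorithm for chasing functions $f$ such that $f$ or $\hat f$ is $(k,w)$-thin.
\end{theorem}

\begin{corollary}[Tight Bounds]\label{cor:tight}
Let $k\ge0$, $\kappa\ge1$ and $0<\alpha\le1$, and let $d$ be sufficiently large. The optimal competitive ratio is
\begin{enumerate}
\item[(i)] $\Theta(k+\kappa^{1/3})$ for $\beta$-smooth functions with $f\ge\frac{\beta}{2\kappa}\dist(\cdot,F)^2$;
\item[(ii)] $\Theta(k+\alpha^{-1/2})$ for functions with $f\ge\alpha\dist(\cdot,F)$.
\end{enumerate}
Here $\beta>0$ and the $k$-dimensional flat $F$ may be different for every request.
\end{corollary}

Both of our algorithms keep a low-dimensional subspace, the \emph{anchor}, and measure how well the work function is described by its behavior along the anchor. The cost of the algorithm is proportional to the error of this description. When the error is large, the recent requests point to a better anchor, and switching to it raises a potential that never exceeds $2\,\OPT$. We make no claim about running time, and the action space is always all of $\R^d$.

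\subsection{Related Work}

The closest work is~\cite{AGG20}. For condition number $\kappa$ it proves an upper bound of $O(\sqrt\kappa)$ and a lower bound of $\Omega(\kappa^{1/3})$. For functions supported on $k$-dimensional flats it proves $O(\min(k,\sqrt{k\log T}))$. He, Yang, Jiang and Zhang~\cite{HYJZ26} recently closed the first gap with an $O(\kappa^{1/3})$ bound, so the case $k=0$ of Corollary~\ref{cor:tight}(i) is theirs. The well-conditioned results in both papers also allow a constrained action space.

The case $k=0$ of Corollary~\ref{cor:tight}(ii) concerns $\alpha$-polyhedral functions. Bounds of $O(1/\alpha)$ appear in~\cite{CGW18,ZJLY21}, and an $O(\alpha^{-1/2})$ bound is attributed to Y.~Lin in~\cite{CHW22}. See~\cite{ZHJL26} for the question of the exact constant. Dimension-free bounds for squared movement costs~\cite{GLSW19} concern a different model. Papazov~\cite{Pap23} studies how the ratio depends on the ambient metric space, whereas we vary the requests.

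We borrow several ideas. Steiner points entered the subject in~\cite{BKL20}. Averaging the minimizers of linearly perturbed work functions, and bounding the motion of this average by the divergence theorem, is Sellke's \emph{functional Steiner point}~\cite{Sel20}. Comparing two consecutive low-dimensional subspaces inside a common larger one comes from~\cite{AGG20}. We also use random perturbations for stability, in the spirit of~\cite{KV05}, and the dynamic regret bound for online gradient descent~\cite{Zin03}.

\subsection{Definitions and Notation}\label{sec:defs}

All functions are convex, nonnegative, lower semicontinuous, and not identically $\infty$. Norms are Euclidean and $x_0=0$. \emph{Subspaces} are linear, and $P_A$ is the orthogonal projection onto $A$. We write $a\lesssim b$ or $a=O(b)$ if $a\le Cb$ for an absolute constant $C$. When a convex problem has several minimizers we take the one of least norm, which makes all our choices measurable. We consider only deterministic algorithms, since playing the mean position of a randomized algorithm costs no more than its expected cost~\cite{BGK15}.

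\paragraph{Weak Thinness.}
Call $f$ \emph{weakly $(k,w)$-thin} if Definition~\ref{def:thin} holds with \eqref{eq:thin} replaced by
\begin{equation}\label{eq:weak}
\|g\|\,\dist(y,F)\le w\,\xi(y),\qquad\text{where }\ \xi(y):=\ip{g,x-y}+(w+1)f(y).
\end{equation}
The subgradient inequality gives
\begin{equation}\label{eq:xi}
\xi(y)\ge f(x)+wf(y)\ge0,
\end{equation}
so thin functions are weakly thin. In \S\ref{sec:cliffs} we show that the envelope of a function without cliffs is weakly thin.

\paragraph{Lipschitz Requests.}
The envelope $\hat f$ is convex and $1$-Lipschitz, and it is the largest $1$-Lipschitz function below $f$. Given points $x_t$ serving the requests $\hat f_t$, serve $f_t$ at a point attaining the minimum in $\hat f_t(x_t)$. This can be done online, and it at most doubles the cost. Hence it suffices to chase the envelopes.

Thinness passes from $f$ to $\hat f$. Indeed, let $g\in\partial\hat f(x)$, and let $x'$ and $y'$ attain the minima in $\hat f(x)$ and $\hat f(y)$. Then $\|g\|\le1$. Also $g\in\partial f(x')$, because
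\[ f(z)+\|x-x'\|\ge\hat f(z+x-x')\ge\hat f(x)+\ip{g,z-x'}\qquad\text{for all }z. \]
The flat $F$ for the pair $(x',g)$ then satisfies
\[ \|g\|\dist(y,F)\le\|y-y'\|+wf(x')+w^2f(y')\le w\hat f(x)+w^2\hat f(y). \]

\paragraph{The Work Function.}
Let $W_0(y):=\|y\|$ and $W_t(y):=\min_z\big(W_{t-1}(z)+f_t(z)+\|y-z\|\big)$. These functions are convex and $1$-Lipschitz. They satisfy $\|y\|\le W_{t-1}(y)\le W_t(y)$ and $W_T(0)\le2\,\OPT$. A \emph{path} on a time interval $(a,b]$ is a sequence $Y=(y_a,\dots,y_b)$. Its cost is
\[ c(Y):=\sum_{a<t\le b}\big(\|y_t-y_{t-1}\|+f_t(y_t)\big). \]
Unrolling the recursion shows that for every $1$-Lipschitz function $\psi$,
\begin{equation}\label{eq:dp}
\inf_y\big(W_b(y)+\psi(y)\big)=\inf_Y\big(W_a(y_a)+c(Y)+\psi(y_b)\big).
\end{equation}

\section{Algorithms}

We set up a common potential in \S\ref{sec:anchors}. The algorithm of \S\ref{sec:lazy} handles thin functions and proves Theorem~\ref{thm:thin}. The algorithm of \S\ref{sec:layered} handles weakly thin functions and is the main step toward Theorem~\ref{thm:upper}.

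Throughout this section the requests are $1$-Lipschitz. After playing $x_t$, the algorithm picks some $g_t\in\partial f_t(x_t)$, so $\|g_t\|\le1$. Let $F_t$ be the flat that \eqref{eq:thin} or \eqref{eq:weak} provides for $(x_t,g_t)$. It is used only in the analysis. Set
\[ \rho:=1/32,\qquad \ell:=2k+2,\qquad n:=3\ell+1. \]
We assume $d\ge n$, since otherwise the $(d+1)$-competitive algorithm of~\cite{Sel20} suffices. Each algorithm uses a large absolute constant $C_0\ge2$, which is fixed at the end of its analysis. Until then, hidden constants do not depend on $C_0$.

\subsection{Windows, Anchors, and the Potential}\label{sec:anchors}

For $\|\theta\|\le\rho$, an $\ell$-dimensional subspace $A$, and $\lambda\in[-3\rho,\rho]$, define
\[
H_t(\theta):=\min_y\big(W_t(y)-\ip{\theta,y}\big),\qquad
H_t^{A,\lambda}(\theta):=\min_y\big(W_t(y)-\ip{\theta,P_Ay}+\lambda\dist(y,A)\big).
\]
Since $W_t(y)\ge\|y\|$, the minima exist and lie in $[0,2\,\OPT]$. They are nondecreasing in $t$ and concave in $(\theta,\lambda)$. We write $H_t^{A,+}$ for $\lambda=\rho$ and $H_t^{A,-}$ for $\lambda=-3\rho$. From $|\ip{\theta,y-P_Ay}|\le\rho\dist(y,A)$ we get $H_t^{A,-\rho}\le H_t\le H_t^{A,+}$. Concavity in $\lambda$ then gives
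\begin{equation}\label{eq:sandwich}
H_t^{A,-}\ \le\ \tfrac12\big(H_t^{A,-}+H_t^{A,+}\big)\ \le\ H_t\ \le\ H_t^{A,+}.
\end{equation}
We will also use that every path $Y$ on $(a,b]$ satisfies
\begin{equation}\label{eq:half}
W_a(y_a)+\tfrac12c(Y)-\ip{\theta,y_b}\ \ge\ W_a(y_a)-\ip{\theta,y_a}+(\tfrac12-\rho)\,c(Y)\ \ge\ H_a(\theta).
\end{equation}

Fix a rotation-invariant probability measure $\nu$ on the ball of radius $\rho$ in $\R^n$. It has a copy on every $n$-dimensional subspace $L\subseteq\R^d$. For any such $L\supseteq A$, put
\[ U_t(A):=\int_LH_t^{A,+}\,d\nu,\qquad V_t(A):=\int_LH_t^{A,-}\,d\nu. \]
The integrands depend only on $P_A\theta$, whose law is the same for all $L\supseteq A$. So $L$ may be chosen as convenient, a freedom we use often. The potential is
\[ \Phi_t:=\max_{\dim A=\ell}\big(\tfrac14U_t(A)+\tfrac34V_t(A)\big). \]
The maximum exists by continuity and compactness. The potential is nondecreasing in $t$ and lies in $[0,2\,\OPT]$.

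Fix also a number $G\ge2$. Step $t$ \emph{closes a window} if $\sum_{s\le t}\|g_s\|$ reaches or passes a new positive multiple of $G$. This splits time into windows $I=(a,b]$, all closed except possibly the last. The mass $\sum_{t\in I}\|g_t\|$ of a window is at most $G+1$, and it is at least $G-1$ if the window is closed.

The \emph{anchor} $A_I$ of a window $I=(a,b]$ is a subspace attaining $\Phi_a$. Define the \emph{gaps}
\[ r_I:=U_a(A_I)-V_a(A_I),\qquad \Gamma(t):=U_t(A_I)-V_a(A_I)\ \ (t\in I),\qquad \Gamma_I:=\Gamma(b). \]
Then $0\le r_I\le\Gamma(t)\le\Gamma_I\le2\,\OPT$. Let $\Delta_I\Phi:=\Phi_b-\Phi_a$, so that $\sum_I\Delta_I\Phi\le2\,\OPT$.

\begin{lemma}[Potential Lemma]\label{lem:pot}
\leavevmode
\begin{enumerate}
\item[(i)] $\sum_I(\Gamma_I-r_I)\le8\,\OPT$.
\item[(ii)] Let $I=(a,b]$, let $A'$ be $\ell$-dimensional, and let $L\supseteq A_I+A'$. If $V_b(A')\ge\int_LH_a\,d\nu-\delta$, then $r_I\le4\Delta_I\Phi+4\delta$.
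\end{enumerate}
\end{lemma}
\begin{proof}
Keeping the anchor shows that $\Phi_b\ge\Phi_a+\frac14(\Gamma_I-r_I)$, which gives (i). For (ii), inequality \eqref{eq:sandwich} gives $\int_LH_a\,d\nu\ge V_a(A_I)+r_I/2=\Phi_a+r_I/4$. On the other hand, $\Phi_b\ge V_b(A')$.
\end{proof}

The next lemma merges the flats of one window into a candidate for the next anchor.

\begin{lemma}[Averaging Lemma]\label{lem:avg}
For each closed window $I=(a,b]$ there is an $\ell$-dimensional subspace $A'$ such that for all $\|\theta\|\le\rho$,
\[
H_b^{A',-}(\theta)\ \ge\ \inf_Y\Big(W_a(y_a)+\tfrac34c(Y)-\ip{\theta,y_b}-\frac1G\sum_{t\in I}\|g_t\|\dist(y_t,F_t)\Big).
\]
\end{lemma}
\begin{proof}
Let $G_I\ge G/2$ be the mass of $I$, and let $P_t$ be the projection onto the linear span of $F_t$. The matrix $Q:=\sum_{t\in I}\|g_t\|P_t/G_I$ is positive semidefinite and has trace at most $k+1$. So at most $\ell$ of its eigenvalues exceed $1/2$. Let $A'$ be spanned by its top $\ell$ eigenvectors. For every $y$,
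\[ \dist(y,A')\le2\|y-Qy\|\le\frac2{G_I}\sum_{t\in I}\|g_t\|\dist(y,F_t). \]
On a path $Y$ we have $\|y_b-y_t\|\le c(Y)$, and hence
\[ \dist(y_b,A')\le2c(Y)+\frac4G\sum_{t\in I}\|g_t\|\dist(y_t,F_t). \]
Finally, $H_b^{A',-}(\theta)\ge\inf_y\big(W_b(y)-\ip{\theta,y}-4\rho\dist(y,A')\big)$. Now apply \eqref{eq:dp} and use $4\rho=1/8$.
\end{proof}

\subsection{Lazy Anchored Steiner Point: \texorpdfstring{$O(k+w)$}{O(k+w)}-Competitiveness}\label{sec:lazy}

Let $B:=C_0(k+w)$ and $G:=B^2$. Let $\nu$ be the average of the uniform measures on the ball and on the sphere of radius $\rho$.

Consider a window $I=(a,b]$ with anchor $A$, and a time $a\le t\le b$. Let $y_t(\theta,\lambda)$ be the minimizer in $H_t^{A,\lambda}(\theta)$. Take $\theta$ uniform in the ball of radius $\rho$ in $L\supseteq A$, and independently take $\lambda$ uniform in $[\rho/2,\rho]$. Define
\[ z_t:=\E\,y_t(\theta,\lambda),\qquad \phi_t:=\E_\lambda\int_LH_t^{A,\lambda}\,d\nu. \]
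Then $\phi_t$ is nondecreasing, and $\phi_b-\phi_a\le\Gamma_I$.

\begin{quote}
\textbf{The Lazy Algorithm.} At the start of a window $(a,b]$, compute its anchor and set $s:=a$. At step $t$, if $\phi_t-\phi_s\ge\Gamma(t)/B^2$, set $s:=t$. Play $x_t:=z_s$.
\end{quote}

\subsubsection{The Analysis}

Along the anchor, $z_t$ moves like a Steiner point in dimension $O(k)$. In the other directions it may jitter, but the penalty $\lambda\dist(y,A)$ keeps the jitter small enough to ignore.

\begin{lemma}[Stability Lemma]\label{lem:stab}
For $t\in I$ and $a\le s\le t$:
\begin{enumerate}
\item[(i)] $f_t(z_t)\le2(\phi_t-\phi_{t-1})$.
\item[(ii)] $\|z_t-z_s\|\lesssim B(\phi_t-\phi_s)+\Gamma(t)/B$.
\item[(iii)] If $I'$ is the next window and $z_b'$ is its initial point, then $\|z_b'-z_b\|\lesssim B(\Gamma_I+\Gamma_{I'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function added to $W_t$ in $H_t^{A,\lambda}$ has Lipschitz constant less than $1$. So the minimizer $y=y_t(\theta,\lambda)$ makes no final move, that is, $W_t(y)=W_{t-1}(y)+f_t(y)$. Hence $f_t(y)\le H_t^{A,\lambda}(\theta)-H_{t-1}^{A,\lambda}(\theta)$. Take expectations and use the convexity of $f_t$.

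(ii) Almost everywhere, $\nabla_\theta H_t^{A,\lambda}=-P_Ay_t(\theta,\lambda)$. The divergence theorem in $L$ gives
\begin{equation}\label{eq:div}
P_Az_t=-\frac{n}{\rho^2}\,\E_\lambda\,\E_{\|\theta\|=\rho}\big[\theta\,H_t^{A,\lambda}(\theta)\big].
\end{equation}
Since $H_t^{A,\lambda}\ge H_s^{A,\lambda}$ pointwise, $\|P_A(z_t-z_s)\|\lesssim n(\phi_t-\phi_s)\lesssim B(\phi_t-\phi_s)$.

For the orthogonal part, fix $\theta$. For $i\in\{s,t\}$ let $q_i(\lambda):=P_{A^\perp}y_i(\theta,\lambda)$ and $\zeta_i:=\|q_i\|$. Put
\[ \delta(\lambda):=H_t^{A,\lambda}(\theta)-H_s^{A,\lambda}(\theta)\ge0,\qquad Z:=\frac{H_t^{A,+}(\theta)-H_a^{A,-}(\theta)}{3\rho}. \]
Using $y_i(\theta,\lambda)$ as a test point in $H_i^{A,-}$ shows that $H_i^{A,-}\le H_i^{A,\lambda}-3\rho\zeta_i$. Therefore
\begin{equation}\label{eq:Z}
\zeta_s,\zeta_t\le Z,\qquad\text{where }\ \E Z\lesssim\Gamma(t).
\end{equation}

We first compare the directions of $q_s$ and $q_t$. By the optimality condition for $y_s$, there is $u\in A^\perp$ with $\|u\|\le1$ and $q_s=\zeta_su$ such that $y_s$ also minimizes $W_s(y)-\ip{\theta,P_Ay}+\lambda\ip{u,y}$. The minimum value is $H_s^{A,\lambda}(\theta)$. Evaluating at $y_t$ and using $W_s\le W_t$ gives $\lambda(\zeta_t-\ip{u,q_t})\le\delta$. So
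\[ \|q_t-q_s\|^2=(\zeta_t-\zeta_s)^2+2\zeta_s\big(\zeta_t-\ip{u,q_t}\big)\le(\zeta_t-\zeta_s)^2+2Z\delta/\lambda. \]
By the AM--GM inequality, $\|q_t-q_s\|\lesssim|\zeta_t-\zeta_s|+B\delta+Z/B$.

Next we compare the lengths. The function $\lambda\mapsto H_i^{A,\lambda}(\theta)$ is concave with supergradient $\zeta_i(\lambda)$. Thus $\zeta_s$ and $\zeta_t$ are nonincreasing, and $\delta$ is an antiderivative of $\zeta_t-\zeta_s$. Let $\eta:=\rho/(4B)$. For $\lambda\le\rho-\eta$ we get
\[ |\zeta_t-\zeta_s|(\lambda)\le\frac{\delta(\lambda)+\delta(\lambda+\eta)}{\eta}+(\zeta_s+\zeta_t)(\lambda)-(\zeta_s+\zeta_t)(\lambda+\eta). \]
Integrate over $[\rho/2,\rho-\eta]$, where the last two terms contribute at most $2Z\eta$. On $[\rho-\eta,\rho]$ use the bound $Z$. This gives $\E_\lambda|\zeta_t-\zeta_s|\lesssim B\,\E_\lambda\delta+Z/B$. Averaging over $\theta$ proves (ii).

(iii) By \eqref{eq:Z}, the points $z_b$ and $z_b'$ are within $O(\Gamma_I)$ and $O(\Gamma_{I'})$ of their respective anchors. For their projections, use \eqref{eq:div} with a common $L\supseteq A_I+A_{I'}$. For any $A$, both $H_b^{A,\lambda}$ and $H_b$ lie between $H_b^{A,-}$ and $H_b^{A,+}$. Comparing through $H_b$ gives $\int_L|H_b^{A_I,\lambda}-H_b^{A_{I'},\lambda}|\,d\nu\le\Gamma_I+\Gamma_{I'}$, and (iii) follows.
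\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By \S\ref{sec:defs} we may assume that the requests are $1$-Lipschitz and $(k,w)$-thin. Lemma~\ref{lem:stab}(ii) and the update rule give $\|x_t-z_t\|\lesssim\Gamma_I/B$ for $t\in I$. Since $f_t(x_t)\le f_t(z_t)+\|g_t\|\|x_t-z_t\|$, part (i) of that lemma gives
\begin{equation}\label{eq:hit}
\sum_{t\in I}f_t(x_t)\lesssim\Gamma_I+(G+1)\Gamma_I/B\lesssim B\,\Gamma_I.
\end{equation}
An update from $s$ to $t$ moves the player by $O(B(\phi_t-\phi_s))$. Changes of window are covered by Lemma~\ref{lem:stab}(iii), and the first window starts at $z_0=0$. So the total cost is $O(B\sum_I\Gamma_I)$.

It remains to bound the gaps. Let $I$ be closed. By \eqref{eq:thin} and \eqref{eq:hit}, every path $Y$ on $I$ satisfies
\[ \frac1G\sum_{t\in I}\|g_t\|\dist(y_t,F_t)\le\frac wG\sum_{t\in I}f_t(x_t)+\frac{w^2}Gc(Y)\le O(\Gamma_I/C_0)+\tfrac14c(Y). \]
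Lemma~\ref{lem:avg} and \eqref{eq:half} now give $H_b^{A',-}\ge H_a-O(\Gamma_I/C_0)$. By Lemma~\ref{lem:pot}(ii), $r_I\le4\Delta_I\Phi+O(\Gamma_I/C_0)$. Sum over the closed windows, add at most $2\,\OPT$ for the last window, and use Lemma~\ref{lem:pot}(i):
\[ \sum_I\Gamma_I\le18\,\OPT+O(1/C_0)\sum_I\Gamma_I. \]
For $C_0$ large enough, $\sum_I\Gamma_I\le36\,\OPT$. The cost is therefore $O(k+w)\cdot\OPT$.
\end{proof}

\subsection{Layered Descent: \texorpdfstring{$O(k^2w)$}{O(k2 w)}-Competitiveness}\label{sec:layered}

\begin{theorem}\label{thm:weak}
There is an $O(k^2w)$-competitive algorithm for chasing $1$-Lipschitz, weakly $(k,w)$-thin functions.
\end{theorem}

For weakly thin requests, the hit cost in the last proof is replaced by the linearized regret $\sum_t\ip{g_t,x_t-y_t}$, which can be huge for a distant path. However, we need to bound it only on average over perturbed optimal paths. Their mean is close to a Steiner point, so gradient descent around that point does the job.

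The difficulty is that bounding the gap on one ball of perturbations requires a bound on the gap on a slightly larger ball. We therefore run one copy of the procedure for each radius in an infinite increasing sequence, and play a weighted average. By \eqref{eq:xi} the quantities to be bounded are nonnegative, so a bound on their weighted sum controls every copy.

\paragraph{Levels.}
For $j=0,1,2,\dots$ set
\[ \gamma_j:=\frac{\rho\,2^{-j}}{8n},\qquad \rho_j:=\rho-4\gamma_j,\qquad B_j:=\frac{C_0w}{\gamma_j},\qquad G_j:=B_j^2,\qquad \pi_j:=\tfrac78\cdot8^{-j}. \]
Note that $\rho_{j+1}=\rho_j+2\gamma_j$ and $\sum_j\pi_j=1$. Let $\nu_j$ be the uniform density on the ball of radius $\rho_j$ in $\R^n$. Let $p_j$ be the radial probability density that is constant up to radius $\rho_j+\gamma_j$ and then decreases linearly, reaching zero at radius $\rho_{j+1}$. Since $(\rho_0/\rho)^n\ge1/2$, we have
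\begin{equation}\label{eq:dens}
\nu_j(\,\cdot-v)\le2p_j\ \text{ whenever }\|v\|\le\gamma_j,\qquad p_j\le2\nu_{j+1},\qquad \|\nabla p_j\|\le2\nu_{j+1}/\gamma_j.
\end{equation}

Level $j$ has its own windows, anchors, potential, and gaps $\Gamma_j(t)$. They are defined as in \S\ref{sec:anchors} from $\nu_j$ and $G_j$. All levels use the same subgradients $g_t$, taken at the point actually played. As $G_{j+1}=4G_j$, each window $J=(a',b']$ of level $j+1$ is a union of at most four windows of level $j$. Its \emph{center} is
\[ s_J:=\int_LH_{a'}^{A_J,+}\,\nabla p_j=-\int_Lp_j\,\nabla H_{a'}^{A_J,+}. \]
The second expression shows that $s_J$ lies in $A_J$ and does not depend on the choice of $L\supseteq A_J$.

We split each window of level $j$ into \emph{epochs}. An epoch starts at the first step of the window. A new one starts whenever $\Gamma_j(t)+\Gamma_{j+1}(t)$ exceeds twice its value at the first step of the current epoch. An epoch $E$ with first step $t$ has \emph{radius}
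\[ D_E:=C_1\big(\Gamma_j(t)+\Gamma_{j+1}(t)\big)/\gamma_j, \]
where $C_1\ge1$ is an absolute constant fixed in Lemma~\ref{lem:paths}.

\begin{quote}
\textbf{The Layered Descent Algorithm.} At step $t$, for each $j$, let $E$ be the current epoch of level $j$, and let $J$ be the current window of level $j+1$. If $t$ is the first step of $E$, set $x_t^j:=s_J$. Otherwise let $x_t^j$ be the projection of $x_{t-1}^j-(D_E/B_j)\,g_{t-1}$ onto the ball of radius $2D_E$ around $s_J$. Play $x_t:=\sum_j\pi_jx_t^j$.
\end{quote}

The algorithm is online. The series converges absolutely because $\|x_t^j\|\lesssim\OPT/\gamma_j$.

\subsubsection{The Analysis}

Fix an epoch $E=(a,b]$ of level $j$, inside the window $J=(a',b']$ of level $j+1$. Define
\[ S_t:=\sum_{a<i\le t}g_i,\qquad M_E:=\max_{t\in E}\|S_t\|. \]
Choose an $n$-dimensional subspace $L\supseteq A_J$. If $E$ is an entire closed window $I$, require also that $L$ contain $A_I$, the subspace $A'$ from Lemma~\ref{lem:avg}, and the vector $S_b$. This is possible since $n=3\ell+1$.

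For $\theta\in L$ with $\|\theta\|\le\rho$, let $Y(\theta)=(y_a(\theta),\dots,y_b(\theta))$ attain
\[ H^\circ(\theta):=\min_Y\big(W_a(y_a)+\tfrac12c(Y)-\ip{\theta,y_b}\big). \]
By \eqref{eq:half} the objective is coercive and $H^\circ\ge H_a$. By \eqref{eq:dp}, $H^\circ\le H_b$. Let $\xi_t$ be the function in \eqref{eq:weak} for $(f_t,x_t,g_t)$, and let $\xi(Y):=\sum_{t\in E}\xi_t(y_t)$. Define the averages
\[ \bar y_t:=\int_Lp_j\,y_t(\theta),\qquad \bar c:=\int_Lp_j\,c(Y(\theta)),\qquad \bar\xi_E:=\int_Lp_j\,\xi(Y(\theta)). \]
By \eqref{eq:xi},
\begin{equation}\label{eq:hit2}
\bar\xi_E\ge\sum_{t\in E}f_t(x_t)\ge0.
\end{equation}

We need three lemmas. The first says that the mean path stays near the center.

\begin{lemma}\label{lem:paths}
If $C_1$ is a large enough absolute constant, then $\bar c\le D_E$, and $\|\bar y_t-s_J\|\le D_E$ for all $t\in E$.
\end{lemma}
\begin{proof}
Write $A=A_J$ and $\Xi:=H_b^{A,+}-H_{a'}^{A,-}$. By the definition of epochs,
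\[ \int_L\nu_{j+1}\,\Xi=\Gamma_{j+1}(b)\le2\gamma_jD_E/C_1. \]
For the path $Y=Y(\theta)$, the first inequality in \eqref{eq:half} gives
\[ H_b^{A,+}(\theta)\ge H^\circ(\theta)\ge H_{a'}^{A,-}(\theta)+2\rho\dist(y_a,A)+(\tfrac12-\rho)\,c(Y). \]
Hence $c(Y)+\dist(y_b,A)\lesssim\Xi(\theta)$. By \eqref{eq:dens}, both $\bar c$ and $\dist(\bar y_b,L)$ are $O(D_E/C_1)$.

On $L$ we have $\nabla H^\circ=-P_Ly_b(\theta)$ almost everywhere. Integration by parts gives $P_L\bar y_b=\int_LH^\circ\,\nabla p_j$. Both $H^\circ$ and $H_{a'}^{A,+}$ lie between $H_{a'}^{A,-}$ and $H_b^{A,+}$, so
\[ \|P_L\bar y_b-s_J\|\le\int_L\|\nabla p_j\|\,\Xi\le4D_E/C_1. \]
Finally, $\|\bar y_t-\bar y_b\|\le\bar c$.
\end{proof}

The second lemma is the regret bound. Its first term will cancel when we average over levels.

\begin{lemma}\label{lem:regret}
$\displaystyle\bar\xi_E+D_EM_E\le\sum_{t\in E}\ip{g_t,x_t-x_t^j}+O(B_jD_E)$.
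\end{lemma}
\begin{proof}
Write $D=D_E$. Choose a time $t^*\in E$ and a unit vector $u$ with $\ip{u,S_{t^*}}=M_E$. Let $q_t:=\bar y_t-Du$ for $t\le t^*$, and $q_t:=\bar y_t$ for $t>t^*$. By Lemma~\ref{lem:paths}, the sequence $(q_t)_{t\in E}$ stays within $2D$ of $s_J$ and has length at most $2D$. We claim that
\[ \sum_{t\in E}\ip{g_t,x_t^j-\bar y_t}+DM_E=\sum_{t\in E}\ip{g_t,x_t^j-q_t}\le17B_jD. \]
If $D=0$ then $x_t^j=q_t$. Otherwise we follow~\cite{Zin03}. Let $\eta=D/B_j$, and let $x_t^+$ be the projected gradient step from $x_t^j$. Then
\[ \ip{g_t,x_t^j-q_t}\le\frac{\|x_t^j-q_t\|^2-\|x_t^+-q_t\|^2}{2\eta}+\frac\eta2\|g_t\|^2. \]
The ball has diameter $4D$, so replacing $q_t$ by $q_{t+1}$ changes a squared distance by at most $8D\|q_{t+1}-q_t\|$. The sum is therefore at most $(16D^2+16D^2)/(2\eta)+\eta(G_j+1)/2\le17B_jD$, as claimed. The lemma follows, because $\bar\xi_E\le\sum_{t\in E}\ip{g_t,x_t-\bar y_t}+(w+1)\bar c$ and $(w+1)\bar c\le B_jD$.
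\end{proof}

The third lemma turns small regret into an increase of the potential.

\begin{lemma}\label{lem:gap}
If $E$ is an entire closed window $I$ of level $j$, then
\[ r_I\lesssim\Delta_I\Phi+\frac w{G_j}\big(\bar\xi_E+D_EM_E+B_jD_E\big). \]
\end{lemma}
\begin{proof}
Let $\varepsilon:=w/G_j$. There are two cases.

\medskip\textbf{Case I:} $\varepsilon M_E>\gamma_j$. Then $\varepsilon D_EM_E\ge\gamma_jD_E\ge\Gamma_j(a+1)\ge r_I$.

\medskip\textbf{Case II:} $\varepsilon M_E\le\gamma_j$. Put $N:=M_E+w+1$, so that $\varepsilon N\le2\gamma_j\le1/4$. Consider the affine function $\Lambda(y):=\sum_{t\in E}\ip{g_t,x_t-y}$. Summation by parts shows that every path $Y$ satisfies
\begin{equation}\label{eq:abel}
|\xi(Y)-\Lambda(y_b)|=\Big|\sum_{t\in E}\ip{S_{t-1},y_t-y_{t-1}}+(w+1)\sum_{t\in E}f_t(y_t)\Big|\le N\,c(Y).
\end{equation}
Lemma~\ref{lem:avg}, weak thinness, and \eqref{eq:abel} give
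\begin{align*}
H_b^{A',-}(\theta)&\ge\inf_Y\big(W_a(y_a)+\tfrac34c(Y)-\ip{\theta,y_b}-\varepsilon\,\xi(Y)\big)\\
&\ge\inf_Y\big(W_a(y_a)+\tfrac12c(Y)-\ip{\theta,y_b}-\varepsilon\Lambda(y_b)\big).
\end{align*}
The gradient of $\varepsilon\Lambda$ is $v:=-\varepsilon S_b$. It lies in $L$ and has norm at most $\gamma_j$. So for $\theta\in L$ with $\|\theta\|\le\rho_j$, the last infimum is attained at $Y(\theta+v)$. Applying \eqref{eq:half} and \eqref{eq:abel} to this path yields
\[ H_b^{A',-}(\theta)\ge H_a(\theta)-\varepsilon\big[\xi(Y(\theta+v))+N\,c(Y(\theta+v))\big]. \]
The bracket is nonnegative. Integrating against $\nu_j$ and using the first inequality in \eqref{eq:dens}, we get
\[ V_b(A')\ge\int_L\nu_j\,H_a-2\varepsilon(\bar\xi_E+N\bar c). \]
Since $N\bar c\le D_EM_E+B_jD_E$, Lemma~\ref{lem:pot}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Summing over the windows or epochs of level $j$, define
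\[ X_j:=\sum_I\Gamma_I,\qquad \mathcal D_j:=\sum_ED_E,\qquad \mathcal R_j:=\sum_E(\bar\xi_E+D_EM_E). \]
Let $\omega_j:=\pi_jB_j/\gamma_j$. Then $\omega_j=2^{-j}\omega_0$ and $\omega_0\lesssim C_0k^2w$. Let $\Sigma:=\sum_j\omega_jX_j$, which is finite because $X_j\le2T\cdot\OPT$. We show that the algorithm pays $O(\Sigma)$ and that $\Sigma\lesssim\omega_0\OPT$.

Within a window, the radii of successive epochs at least double. Also, each window of level $j+1$ contains at most four windows of level $j$. So $\mathcal D_j\lesssim(X_j+X_{j+1})/\gamma_j$. Sum Lemma~\ref{lem:regret} over all epochs and levels with weights $\pi_j$, and use $\sum_j\pi_j(x_t-x_t^j)=0$. This gives
\begin{equation}\label{eq:sum}
\sum_j\pi_j\mathcal R_j\lesssim\sum_j\pi_jB_j\mathcal D_j\lesssim\Sigma.
\end{equation}

\emph{The cost.} By \eqref{eq:hit2}, the total hit cost is at most $\mathcal R_j$ for every $j$. By \eqref{eq:sum} it is therefore $O(\Sigma)$. During an epoch, $x_t^j$ moves by at most $(D_E/B_j)(G_j+1)\le2B_jD_E$, and it ends within $2D_E$ of the center. The first center is $0$. For consecutive windows $J=(a',b']$ and $J'$ of level $j+1$, compute both centers in a common $L$ and compare both integrands with $H_{b'}$. By \eqref{eq:sandwich} and \eqref{eq:dens},
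\[ \|s_J-s_{J'}\|\le2(\Gamma_J+\Gamma_{J'})/\gamma_j. \]
Thus $x_t^j$ moves by $O(B_j\mathcal D_j+X_{j+1}/\gamma_j)$ in total, and $x_t$ moves by $O(\Sigma)$.

\emph{The gaps.} Suppose a window $I=(a,b]$ of level $j$ has more than one epoch. Then $\Gamma_j+\Gamma_{j+1}$ increases by at least $r_I$ between steps $a+1$ and $b$. By Lemma~\ref{lem:pot}(i) at levels $j$ and $j+1$, such windows have $\sum r_I\le16\,\OPT$. The last window has $r_I\le2\,\OPT$, and Lemma~\ref{lem:gap} covers all the others. Using Lemma~\ref{lem:pot}(i) once more,
\[ X_j\lesssim\OPT+\frac w{G_j}(\mathcal R_j+B_j\mathcal D_j). \]
Multiply by $\omega_j$ and sum over $j$. Since $\omega_jw/G_j=\pi_j/C_0$, inequality \eqref{eq:sum} gives
\[ \Sigma\lesssim\omega_0\OPT+\Sigma/C_0. \]
For $C_0$ large enough the last term can be absorbed, and so $\Sigma=O(k^2w)\cdot\OPT$.
\end{proof}

\section{Chasing Functions without Cliffs}\label{sec:cliffs}

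Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:weak} and one geometric fact.

\begin{lemma}[Structure Lemma]\label{lem:structure}
If $f$ has no $m$-cliff, then $\hat f$ is weakly $(m,w)$-thin for $w=24\sqrt m\,(m+2)$.
\end{lemma}
\begin{proof}
We may assume $f=\hat f$. Fix $x$ and $g\in\partial f(x)$. The case $g=0$ is trivial by \eqref{eq:xi}, so let $u:=g/\|g\|$ and $\varphi:=\xi/\|g\|$. The function $\varphi$ is convex. By \eqref{eq:weak} and \eqref{eq:xi},
\[ \varphi(y)\ge\ip{u,x-y}\qquad\text{and}\qquad\varphi(y)\ge wf(y)/\|g\|. \]
Take any $s>\inf\varphi\ge0$, and let $K:=\{\varphi\le2s\}$.

We claim that $K$ contains no $(m+1)$-dimensional ball of radius $6s\sqrt m$. Such a ball, with center $c$, would contain an $m$-dimensional cube centered at $c$ that has half-side $6s$ and is orthogonal to $u$. Put $h:=3s$ and $\tau:=s\|g\|$. On the cube, $f\le2\tau/w\le\tau/\sqrt m$. If $\ip{u,y-c}\ge h$, then $\ip{u,y-x}\ge3s-\varphi(c)\ge s$, and so $f(y)\ge\ip{g,y-x}\ge\tau$. This would be an $m$-cliff, so the claim holds.

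Pick $y_0$ with $\varphi(y_0)\le s$, and a closed ball $\mathcal B$ around the origin that contains $y_0$. Among the $(m+1)$-simplices with vertices in $K\cap\mathcal B$, take one of maximum volume. If this volume is zero, then $K\cap\mathcal B$ lies in a flat $F$ of dimension at most $m$. Otherwise let $\sigma$ be the smallest height of the simplex, and let $F$ be the affine hull of the corresponding facet. By maximality, $K\cap\mathcal B$ lies within distance $\sigma$ of $F$. The simplex contains an $(m+1)$-dimensional ball of radius $\sigma/(m+2)$ around its barycenter, so $\sigma\le6s\sqrt m\,(m+2)=ws/4$. In both cases, $K\cap\mathcal B$ lies within $ws/4$ of $F$.

Now take any $y\in\mathcal B$. Let $\mu:=s/(s+\varphi(y))$ and $y':=(1-\mu)y_0+\mu y$. By convexity, $y'\in K\cap\mathcal B$. Hence $\mu\dist(y,F)\le\dist(y',F)+\dist(y_0,F)\le ws/2$, that is,
\[ \dist(y,F)\le\tfrac w2\big(s+\varphi(y)\big)\qquad\text{for all }y\in\mathcal B. \]
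Let $s$ decrease to $\inf\varphi$, and let $\mathcal B$ grow to $\R^d$. The flats stay at bounded distance from the origin, so a subsequence converges. The limit satisfies $\dist(y,F)\le w\varphi(y)$ for all $y$, which is \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that we know an upper bound $m$ on $m(\F)$. No request has an $(m+1)$-cliff, so the envelopes are weakly $(m+1,O(m^{3/2}))$-thin. Theorem~\ref{thm:weak} gives an $O(m^{7/2})$-competitive algorithm $\mathcal A_m$.

In general, run $\mathcal A_m$ for the least power of two $m$ that bounds the cliff dimension of the requests seen so far. When $m$ changes, return to $x_0$ and start afresh. Each run faces a subsequence whose optimum from $x_0$ is at most $\OPT$, and returning at most doubles the cost of the run. The resulting bounds form a geometric series with sum $O(m(\F)^{7/2})\cdot\OPT$.
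\end{proof}

\begin{remark}
Thinness alone cannot give the characterization. Let $f(y)=\frac12(\|y\|-\ip{e,y})$ for a unit vector $e$. This function vanishes on a ray, and $f(y+se)\to0$ as $s\to\infty$ for every $y$. So \eqref{eq:thin} at $x=0$ and $g=-e/2$ forces $F=\R^d$. Yet $f$ is weakly $(1,2)$-thin. Every subgradient has the form $g=(p-e)/2$ with $\|p\|\le1$ and $\ip{g,x}\ge0$. With $v=y/\|y\|$,
\[ \|g\|\dist(y,\R e)\le\tfrac12\|y\|\,\|p-e\|\,\|v-e\|\le\tfrac14\|y\|\big(\|p-v\|^2+3\|v-e\|^2\big)\le\ip{g,x-y}+4f(y)\le2\xi(y). \]
\end{remark}

\subsection{Examples}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:tight}]
A nonnegative $\beta$-smooth function satisfies $\|\nabla f(x)\|^2\le2\beta f(x)$, as one sees by evaluating it at $x-\nabla f(x)/\beta$. So in case (i),
\[ \|\nabla f(x)\|\dist(y,F)\le2\sqrt{\kappa f(x)f(y)}\le\kappa^{1/3}f(x)+\kappa^{2/3}f(y), \]
and $f$ is $(k+1,\kappa^{1/3})$-thin. In case (ii), $\hat f\ge\alpha\dist(\cdot,F)$, and the subgradients of $\hat f$ have norm at most $1$. So $\hat f$ is $(k+1,\alpha^{-1/2})$-thin. In both cases Theorem~\ref{thm:thin} applies.
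\end{proof}

For quadratics, cliffs can be read off from the spectrum.

\begin{proposition}\label{prop:quad}
Let $f(y)=\sum_i\lambda_iy_i^2$ up to an isometry, where $0\le\lambda_1\le\dots\le\lambda_d$ and $\lambda_d>0$. If $m<d$ and $\lambda_d\ge4m^{3/2}\lambda_m$, then $f$ has an $m$-cliff. Every class $\F$ of such functions has $\CR(\F)=O(m(\F))$.
\end{proposition}
\begin{proof}
Let $h:=1/(2\lambda_d)$ and $\tau:=\lambda_dh^2$. On the cube $[-2h,2h]^m$ in the first $m$ coordinates, $f\le4h^2m\lambda_m\le\tau/\sqrt m$. The function $\tau+(y_d-h)$ is $1$-Lipschitz and lies below $f$, so $\hat f\ge\tau$ when $y_d\ge h$. This is an $m$-cliff.

Now let $m=m(\F)+1$. If $m\ge d$, use the $(d+1)$-competitive algorithm of~\cite{Sel20}. Otherwise every $f\in\F$ has $\lambda_d<4m^{3/2}\lambda_m$. The upper bound of Corollary~\ref{cor:tight}(i), which holds in every dimension, then applies with $k=m-1$ and $\kappa=4m^{3/2}$.
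\end{proof}

Together with Theorem~\ref{thm:lower}, this shows that an invariant family of such quadratics is dimension-free exactly when there are fixed $k$ and $\kappa$ with $\lambda_d\le\kappa\lambda_{k+1}$ for all members with $d>k$. So for quadratics, combining the two hypotheses of~\cite{AGG20} accounts for all dimension-free bounds.

\appendix

\section{Lower Bounds}

We prove Theorem~\ref{thm:lower}, Corollary~\ref{cor:char}, and the lower bounds in Corollary~\ref{cor:tight}. Two simple facts will be useful. An $m$-cliff contains a cliff of every smaller order. Also, since $\hat f$ is $1$-Lipschitz, every $m$-cliff has $\tau-\tau/\sqrt m\le h$. Hence $\tau\le2h$ when $m\ge4$.

\subsection{A Lower Bound of \texorpdfstring{$\Omega(\sqrt m)$}{Omega(sqrt m)}}

As in~\cite{FL93,AGG20}, the adversary reveals a vertex of a cube one coordinate at a time. Here it does so by rotating the cliff to face the player.

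\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $m=m(\F)\ge4$. By invariance, some $f\in\F$ has an $m$-cliff with $c=0$. The adversary plays $m$ rounds. At the start of round $i$, with the player at $x$, it chooses a sign $\sigma_i$ with $\sigma_i\ip{e_i,x}\le0$. Let $Q_i$ be the facet of the cube on which $\ip{e_i,y}=2h\sigma_i$.

Consider the rotation in the plane of $e_i$ and $u$ that fixes $Q_i$ pointwise and sends the direction $u$ to $-\sigma_ie_i$. It carries $f$ to a function $f_i\in\F$ with
\[ \hat f_i\le\tau/\sqrt m\ \text{ on }Q_i,\qquad f_i\ge\hat f_i\ge\tau\ \text{ on }\{y:\sigma_i\ip{e_i,y}\le h\}. \]
The adversary requests $f_i$ exactly $N:=\lceil h/\tau\rceil$ times, so that $h\le N\tau\le3h$. The player either moves at least $h$ to leave this halfspace, or pays a hit cost of at least $N\tau\ge h$. Its total cost is therefore at least $mh$.

The vertex $\sum_i2h\sigma_ie_i$ lies in every $Q_i$. Moving there at once serves the envelopes at cost at most $2h\sqrt m+m\cdot3h/\sqrt m=5h\sqrt m$. By \S\ref{sec:defs}, $\OPT\le10h\sqrt m$.
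\end{proof}

\subsection{The Dichotomy}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Part (i) follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}. For (ii), suppose the ratios are unbounded, and fix $d\ge2$. By (i), the family contains a function $f$ with an $M$-cliff, where $M$ is an arbitrarily large multiple of $d$.

Split $e_1,\dots,e_M$ into $d$ equal blocks and sum each block. This shows that the cube of the cliff contains a $d$-dimensional ball of radius $2h\sqrt{M/d}$ around $c$. Inscribe a regular simplex in this ball. Each vertex has $\hat f\le\tau/\sqrt M\le h$, so it lies within distance $h$ of the convex set $K:=\{f\le\tau/\sqrt M\}$. Move each vertex into $K$ by at most this distance. The new simplex has its barycenter $c'$ within $h$ of $c$. If $M$ is large enough in terms of $d$, it contains a $d$-dimensional ball of radius $4h\sqrt d$ around $c'$. So $K$ contains a $(d-1)$-dimensional cube $Q$ centered at $c'$ that has half-side $4h$ and is orthogonal to $u$.

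Restrict $f$ to the $d$-dimensional flat spanned by $Q$ and the direction $u$. The envelope of the restriction lies between $\hat f$ and $f$. It is therefore at most $\tau/\sqrt{d-1}$ on $Q$, and at least $\tau$ wherever $\ip{u,y-c'}\ge2h$. This is a $(d-1)$-cliff of a function in $\F_d$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\subsection{Lower Bounds for Thin Functions}

\begin{proof}[Proof of the lower bounds in Corollary~\ref{cor:tight}]
It suffices to treat each of the two terms separately.

The $\Omega(\kappa^{1/3})$ bound is from~\cite{AGG20}. It also follows from Theorem~\ref{thm:lower} and Proposition~\ref{prop:quad}, applied to the spectrum $(1,\dots,1,\kappa)$.

For $\Omega(\alpha^{-1/2})$, take $f(y)=\max(\alpha\|y\|,\ip{u,y})$ for a unit vector $u$. This function is $1$-Lipschitz. It has an $m$-cliff with $c=0$ and $\tau=h$ whenever $m<d$ and $2\alpha m\le1$. Now apply Theorem~\ref{thm:lower}.

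For $\Omega(k)$, we use the theorem of~\cite{Chr26} that every algorithm for chasing convex bodies in Euclidean $\R^k$, $k\ge2$, has ratio $\Omega(k)$. Fix $F=\R^k\subseteq\R^d$. Class (ii) contains the indicator of every closed convex set $K\subseteq F$, so the bound is immediate.

Class (i) contains $\frac\beta2\dist(\cdot,K)^2$ for every such $K$ and every $\beta>0$. Suppose this class has a $C$-competitive algorithm. Given bodies $K_t$, where we may assume $x_0\notin K_1$, feed it these functions with $\beta_t:=2^t/\dist(x_0,K_1)$. Project each answer onto $K_t$. The optimum for the functions is at most the optimum $\OPT$ for the bodies. Since $2r\le\beta_tr^2+1/\beta_t$ for every $r\ge0$, the projected points move by at most
\[ 2C\cdot\OPT+\sum_t1/\beta_t\le(2C+1)\,\OPT. \]
Hence $C=\Omega(k)$.
\end{proof}

\end{document}
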